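# Destruction or Preservation, Measure for Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be supercompact, and fix any first-order test, to be applied to $H(\mu^+)$ at each regular $\mu\ge\kappa$. We give a preparation of size $\kappa$ after which every ${<}\kappa$-directed closed forcing leaves $\kappa$ supercompact up to the first level at which it fails the test, and no further. The surviving degree is fixed to within one exponential in ZFC, and exactly under the GCH. Consequently the nontrivial directed closed extensions in which $\kappa$ stays supercompact can be made to be those satisfying any given $\Pi_2$ formula, and this is optimal. These results strengthen Hamkins's 'As You Like It' Theorem. They also correct it, since we show in an epilogue that its original statement is false. Along the way we remove the cover hypothesis from the approximation form of the Gap Forcing Theorem.

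---

How much of a supercompact cardinal $\kappa$ survives ${<}\kappa$-directed closed forcing? That depends on how the ground model was prepared. After Laver's preparation [Lav78], all of it survives. After small forcing, by Hamkins and Shelah [HS98], any such forcing that adds a set destroys supercompactness. Hamkins [Ham98] set out to realize the possibilities in between. His 'As You Like It' Theorem states that any local, forcing-invariant formula can be made to define the class of posets that preserve supercompactness. Here *local* means that the question is decided, for a poset in $H(\lambda^+)$, inside $H(\lambda^+)$. We know of no later improvement of this theorem.

We improve it in two directions. First, we prescribe the *degree* of supercompactness that each forcing leaves behind. Carmody [Car26] cuts a cardinal down to a given degree by a forcing designed for that purpose, and [Ham98, §6] makes selected levels destructible. Our 'Measure for Measure' Theorem treats all directed closed forcings and all levels at once, according to an arbitrary rule. Second, we identify the classes that can be prescribed for full supercompactness. They are the *locally refutable* classes of extensions, which include all $\Pi_2$ classes.

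Locality in the sense of [Ham98] turns out to be the wrong condition. It is unnecessary, and without a bound on the posets it is also insufficient: one of the formulas offered there as an example cannot be realized in any model. With any bound on the rank of the posets, we recover the original conclusion for nontrivial forcing and extend it to $\Pi_2$ formulas.

The overall strategy comes from [Ham98]: Laver's lifting argument for preservation, and the Gap Forcing Theorem for destruction. The change is in the preparation. Instead of deciding whether to allow the poset offered at a stage, we always force with it, find the first level at which the result fails the test, and add a nonreflecting stationary set at that level. Such sets are a familiar obstacle to supercompactness, as in Apter and Shelah [AS97]. Here they also replace the high jump functions of [Ham98].

The paper is arranged as follows. Section one proves the Gap Forcing Theorem without a cover hypothesis. Section two introduces tests and the preparation. Section three proves the title theorem, and section four derives the new 'As You Like It' Theorem. The epilogue contains the counterexample and shows that our results are sharp in several respects.

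We assume the standard facts about Easton support iterations and lifting embeddings, as presented in [Cum10]. In the game of length $\alpha$ on a poset, two players build a descending sequence $\langle r_\xi\mid\xi<\alpha\rangle$ with $r_0=1$. Even moves at even stages, limits included, and loses if she cannot move. The poset is *$\alpha$-strategically closed* if she has a winning strategy, and *${<}\kappa$-strategically closed* if this holds for all $\alpha<\kappa$. These properties are preserved by two-step iteration, and $(\nu+1)$-strategically closed forcing adds no $\nu$-sequences of ground model sets.

## §1. Gap Forcing Without Covering

In this section $V\subseteq W$ are transitive models of ZFC with the same ordinals, $V$ is a class of $W$, and $\delta$ is regular and uncountable in $W$. Cardinalities are computed in $W$. Call a set *small* if it has size less than $\delta$, and put $\rho=2^{<\delta}$.

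The pair has the *$\delta$-approximation property* if every $X\subseteq V$ in $W$ such that $X\cap a\in V$ for all small $a\in V$ is itself in $V$. It has the *$\delta$-cover property* if every small subset of $V$ in $W$ is contained in a small element of $V$.

The Gap Forcing Theorem of [Ham98] was strengthened in [Ham01] and again in [Ham03]. The last version assumes both properties and applies to embeddings closed under $\delta$-sequences. Hamkins and Reitz showed that the two properties together persist to all larger cardinals (see [Gol20, Theorem 2.16]). Krueger [Kru19] derived covering from approximation when $\delta=\omega_1$, and for larger $\delta$ under an additional hypothesis. We show that covering need not be assumed for any $\delta$, provided the embedding is closed under $\rho$-sequences. Every ultrapower with critical point above $\delta$ has this much closure.

**Saturation Lemma 1.1.** *Let $N_0,N_1$ be inner models of $W$. Every set of ordinals $s\in W$ is contained in a set of ordinals $X$ of size at most $(|s|+\rho)^{<\delta}$ such that, for $i=0,1$, we have $X\cap a\in N_i$ for every small $a\in N_i$.*

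**Proof.** Build an increasing sequence $\langle X_\xi\mid\xi<\delta\rangle$, starting with $s$ and taking unions at limits. To form $X_{\xi+1}$, consider each $i$ and each $t\subseteq X_\xi$ that is contained in some small set of ordinals in $N_i$. Choose one such set and add its elements. Let $X$ be the union. The size bound holds because $\nu=(|s|+\rho)^{<\delta}$ satisfies $\nu^{<\delta}=\nu$.

Suppose $a\in N_i$ is small. By regularity of $\delta$, the set $X\cap a$ lies inside some $X_\xi$. So there is $b\in N_i$ with $X\cap a\subseteq b\subseteq X$, and then $X\cap a=b\cap a\in N_i$. ∎

**Cover-Free Gap Forcing Theorem 1.2.** *Suppose $V\subseteq W$ has the $\delta$-approximation property.*

1. *Every set of ordinals $s\in W$ is contained in a set of $V$ of size at most $(|s|+\rho)^{<\delta}$. In particular, the $\rho^+$-cover property holds.*
2. *Let $j:W\to\overline M$ be an elementary embedding definable in $W$, with critical point above $\delta$ and with $\overline M^{\rho}\subseteq\overline M$ in $W$. Put $M=\bigcup_\alpha j(V_\alpha)$. Then $M=V\cap\overline M$, and $j\restriction x\in V$ for every $x\in V$.*

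**Proof.** For 1, apply the lemma with $N_0=N_1=V$. The resulting $X$ is in $V$ by approximation.

For 2, we follow [Ham03], using the lemma where that proof uses covering. The critical point $\kappa$ is inaccessible in $W$, so $\rho^+<\kappa$. By elementarity, $M\subseteq\overline M$ has the $\delta$-approximation property.

We claim that $V$ and $M$ have the same small sets of ordinals. Given a small $s\in W$, apply the lemma to $V$ and $M$ to obtain $X\supseteq s$ of size at most $\rho$. Then $X\in V$ by approximation. Also $X\in\overline M$ by closure, so $X\in M$ by approximation in $\overline M$. The order type $\beta$ of $X$ is below $\kappa$, and hence $P(\beta)^V=P(\beta)^M$. The collapse of $X$ onto $\beta$ belongs to both models, so $s\in V$ if and only if $s\in M$.

Now let $B\in M$ be a set of ordinals. If $a\in V$ is a small set of ordinals, the claim gives $a\in M$, so $B\cap a\in M$, so $B\cap a\in V$. Thus $B\in V$. Since $M$ satisfies choice, $M\subseteq V$.

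Symmetrically, every set of ordinals in $V\cap\overline M$ has all its small approximations in $M$, and so lies in $M$. For a general $x\in V\cap\overline M$, we may assume by $\in$-induction that $x\subseteq M$. Enumerating a superset of $x$ in $M$ reduces this to the case of sets of ordinals. Hence $M=V\cap\overline M$.

Finally, if $e\in V$ enumerates a small set $y$ in length less than $\delta$, then $j\restriction y$ can be read from $e$ and $j(e)\in M\subseteq V$. So for any $x\in V$, all small approximations to $j\restriction x$ are in $V$, and therefore $j\restriction x\in V$. ∎

**Corollary 1.3.** *Suppose $V\subseteq W$ has the $\delta$-approximation property and $\delta<\kappa\le\lambda$. If $\kappa$ is $\lambda$-strongly compact or $\lambda$-supercompact in $W$, then it has the same property in $V$.*

**Proof.** Let $j:W\to\overline M$ be the ultrapower by a witnessing measure. By part 1 applied in $\overline M$, the seed $[\mathrm{id}]$ is contained in some $s\in M$ with $s\subseteq j(\lambda)$ and $|s|<j(\kappa)$ there. If the measure is normal, take $s=j''\lambda$, which lies in $V\cap\overline M=M$. By part 2, the set $\{X\in P(P_\kappa\lambda)^V\mid s\in j(X)\}$ belongs to $V$. It is a fine $\kappa$-complete ultrafilter there, and it is normal in the second case. ∎

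To apply the theorem we use the following case of [Ham03, Lemma 13]. In this case covering holds as well, so the theorem of [Ham03] would also suffice for the later sections.

**Fact 1.4 (Hamkins).** *Adding a Cohen real and then forcing with an $(\omega+1)$-strategically closed poset gives an extension with the $\omega_1$-approximation property.*

## §2. Tested Laver Preparations

**Main Definition 2.1.** Suppose that $V\subseteq V[G]\subseteq W$ are successive set forcing extensions, that $\kappa$ is regular in $W$, that $G$ is generic for a poset in $H(\kappa^+)^V$, and that $a\subseteq\kappa$ is in $V$. For each $\mu\ge\kappa$ that is regular in $W$, let
$$\mathcal H_\mu=\langle H(\mu^+)^W,\ \in,\ V\cap H(\mu^+)^W,\ \kappa,\ a,\ G\rangle .$$
A *test* is any first-order sentence $\psi$ in the language of these structures. The extension $W$ *fails at $\mu$* if
$$P(\mu)^W\not\subseteq V[G]\quad\text{and}\quad\mathcal H_\mu\models\neg\psi .$$
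The *cutoff* of $W$ is the least regular $\mu\ge\kappa$ at which it fails, or $\infty$ if there is none.

A test can refer to $\mu$, which is the largest cardinal of $\mathcal H_\mu$. It can also refer to $V[G]$, whose elements in $H(\mu^+)^W$ are the values $\tau_G$ of the names $\tau\in V\cap H(\mu^+)^W$. The first clause in the definition of failure is unavoidable, since a forcing that adds no subsets of $\mu=\mu^{<\kappa}$ cannot destroy $\mu$-supercompactness.

For regular uncountable $\mu$, the *brake* $\mathbb S(\mu)$ is the usual forcing to add a nonreflecting stationary set. Its conditions are the functions $s:\alpha\to2$ with $\alpha<\mu$ such that $s^{-1}(1)$ consists of ordinals of cofinality $\omega$ and is nonstationary in every $\beta\le\alpha$ of uncountable cofinality. They are ordered by end-extension. The next lemma is well known, and its last part is due to Solovay.

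**Brake Lemma 2.2.** *The poset $\mathbb S(\mu)$ is $\mu$-strategically closed. It adds a stationary set $S\subseteq\mu\cap\mathrm{cof}(\omega)$ that is nonstationary in every $\beta<\mu$ of uncountable cofinality. No such set exists if some $\kappa\le\mu$ is $\mu$-supercompact.*

**Proof.** Even takes the union of the previous plays and appends a $0$. At each limit stage, the positions of her zeros form a club below the current length, so the union is a condition.

Given a name $\dot C$ for a club, build conditions $s_n$ such that $s_{n+1}$ forces an ordinal between the lengths of $s_n$ and $s_{n+1}$ into $\dot C$. Their union followed by a $1$ forces that $S$ meets $\dot C$. Nonreflection is built into the conditions.

For the last part, let $j$ be a $\mu$-supercompactness embedding and let $\beta=\sup j''\mu<j(\mu)$. The preimage under $j$ of any club in $\beta$ is $\omega$-closed and unbounded in $\mu$, so it meets $S$. Thus $j(S)\cap\beta$ is stationary, and by elementarity $S$ reflects. ∎

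The next lemma is a form of the usual diagonalization argument. It lets us recover measures from just below a brake.

**Descent Lemma 2.3.** *Work in a model $W$, and let $\kappa\le\lambda$ and $\chi=2^{\lambda^{<\kappa}}$. Suppose a condition in a $\chi$-strategically closed poset forces that $\dot U$ is a fine ultrafilter on $P(P_\kappa\lambda)^W$ that is $\kappa$-complete and normal for sequences in $W$. Then $\kappa$ is $\lambda$-supercompact in $W$.*

**Proof.** There are at most $\chi$ partitions of $P_\kappa\lambda$ into fewer than $\kappa$ pieces, and at most $\chi$ choice functions on its nonempty members. Let Odd begin below the given condition and attend to one of these at each move. For a partition, he decides which piece lies in $\dot U$. For a choice function, he decides the value it takes on a set in $\dot U$. Even follows her strategy, so the play $\langle r_\xi\mid\xi<\chi\rangle$ is completed.

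Let $U$ consist of the sets that some $r_\xi$ forces into $\dot U$. As the conditions descend, $U$ is a proper fine filter. It contains a piece of each partition, so it is a $\kappa$-complete ultrafilter. Each choice function is constant on one of its members, so it is normal. ∎

Now let $\kappa$ be supercompact, and fix $a\subseteq\kappa$ and a test $\psi$. By [Lav78], there is $\ell:\kappa\to V_\kappa$ such that for every $x$ and every cardinal $\theta\ge\kappa+|\mathrm{TC}(x)|$, some $\theta$-supercompactness embedding $j$ has $j(\ell)(\kappa)=x$. Let $C$ be the set of Mahlo cardinals $\gamma<\kappa$ with $\ell''\gamma\subseteq V_\gamma$. This set is unbounded in $\kappa$.

**Definition 2.4.** The *tested Laver preparation* $\mathbb P$ is the following Easton support iteration of length $\kappa$. Stage $0$ adds a Cohen real, and the other nontrivial stages are the elements of $C$.

Let $\gamma\in C$. If $\ell(\gamma)$ is a pair $\langle\dot{\mathbb Q},\theta\rangle$, where $\theta$ is an ordinal and $\dot{\mathbb Q}$ is a $\mathbb P_\gamma$-name forced to be a ${<}\gamma$-directed closed poset, use that pair. Otherwise use the trivial poset and $\theta=0$. Stage $\gamma$ has two steps.

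1. Force with $\dot{\mathbb Q}$, obtaining $V[G_\gamma][h]$.
2. Force with $\mathbb S(\mu_\gamma)$. Here $\mu_\gamma$ is the least regular cardinal $\mu\ge\gamma$ of $V[G_\gamma][h]$ such that either $\mu\ge\theta$ or $V[G_\gamma][h]$ fails at $\mu$, the test being applied with the parameters $\gamma$, $a\cap\gamma$ and $G_\gamma$.

Stage $\gamma$ is $\gamma$-strategically closed, and its size is less than the next element of $C$. So the usual factor analysis applies. The poset $\mathbb P\subseteq V_\kappa$ is $\kappa$-c.c. The part of the iteration after any given stage is $(\nu+1)$-strategically closed for every $\nu$ below the next element of $C$. In particular, the part after the Cohen real is $(\omega+1)$-strategically closed.

Suppose that $j:V\to M$ has critical point $\kappa$ and that $M\subseteq V$. Then $\kappa$ is Mahlo in $M$ and $j(\ell)\restriction\kappa=\ell$, so $\kappa\in j(C)$. Also $j(a)\cap\kappa=a$. Hence
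$$j(\mathbb P)\cong\mathbb P*\dot{\mathbb Q}_\kappa*\dot{\mathbb S}(\mu_\kappa)*\dot{\mathbb P}_{\rm tail},\tag{$*$}$$
where $\dot{\mathbb Q}_\kappa$ is the first step of stage $\kappa$, $\mu_\kappa<j(\kappa)$, and the tail is $(\mu_\kappa+1)$-strategically closed. The point of the definition is that *every* such embedding meets a brake at stage $\kappa$.

## §3. Measure for Measure

**The 'Measure for Measure' Theorem 3.1.** *Suppose $\kappa$ is supercompact, $a\subseteq\kappa$, and $\psi$ is any test. There is a $\kappa$-c.c. poset $\mathbb P$ of size $\kappa$ such that, whenever $G\subseteq\mathbb P$ is $V$-generic, $\kappa$ is supercompact in $V[G]$ and the following hold. Let $W=V[G][H]$ be an extension by $\mathbb Q\in V[G]$, with cutoff $\mu$.*

1. *If $\mathbb Q$ is ${<}\kappa$-strategically closed and $\mu<\infty$, then $\kappa$ is not $\mu$-supercompact in $W$.*
2. *If $\mathbb Q$ is ${<}\kappa$-directed closed, then $\kappa$ is $\lambda$-supercompact in $W$ for every $\lambda\ge\kappa$ with $(2^{\lambda^{<\kappa}})^W\le\mu$.*

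**Proof.** Let $\mathbb P$ be the tested Laver preparation. The trivial extension of $V[G]$ has cutoff $\infty$, so the supercompactness of $\kappa$ in $V[G]$ is a case of 2. We prove 1 and 2 in two lemmas.

**Lemma 3.1.A.** *Suppose $\mathbb Q$ is ${<}\kappa$-strategically closed, $\nu\ge\kappa$ is regular in $W$, and $\kappa$ is $\nu$-supercompact in $W$. Then $W$ does not fail at $\nu$.*

**Proof.** Let $j:W\to\overline M$ be the ultrapower by a normal fine measure on $P_\kappa\nu$. Then $\nu<j(\kappa)$ and $H(\nu^+)^{\overline M}=H(\nu^+)^W$. By Fact 1.4 and Theorem 1.2,
$$\overline M=M[j(G)][j(H)],\qquad\text{where }M=V\cap\overline M .$$
Since $j$ fixes every condition of $\mathbb P$, the factorization $(*)$ gives $j(G)=G*h*S*G_{\rm tail}$. Let $N=M[G][h]$. This is the model in which the level $\mu_\kappa$ of the brake was computed. Neither the tail nor $j(\mathbb Q)$ adds subsets of $\mu_\kappa$, so
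$$P(\mu_\kappa)^{\overline M}=P(\mu_\kappa)^{N[S]} .$$

We claim that $\mu_\kappa>\nu$. Otherwise $P(\mu_\kappa)^W=P(\mu_\kappa)^{N[S]}$. Then in $W$ the cardinal $\mu_\kappa$ is regular and $S$ is a nonreflecting stationary subset of $\mu_\kappa\cap\mathrm{cof}(\omega)$. But $\kappa$ is $\mu_\kappa$-supercompact in $W$, contrary to the Brake Lemma.

It follows that the brake adds no subsets of $\nu$. Neither do the tail and $j(\mathbb Q)$, and so
$$H(\nu^+)^N=H(\nu^+)^{\overline M}=H(\nu^+)^W .$$
Because $M=V\cap\overline M$, the models $M$ and $V$ have the same intersection with this set. Thus the structure $\mathcal H_\nu$ for $M\subseteq M[G]\subseteq N$ is identical to the structure $\mathcal H_\nu$ for $V\subseteq V[G]\subseteq W$.

Now $\nu$ is regular in $N$ and $\kappa\le\nu<\mu_\kappa$, so $N$ does not fail at $\nu$, by the definition of $\mu_\kappa$. Hence either $\mathcal H_\nu\models\psi$, or else $P(\nu)^W=P(\nu)^N\subseteq M[G]\subseteq V[G]$. In both cases $W$ does not fail at $\nu$. ∎

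**Lemma 3.1.B.** *Suppose $\mathbb Q$ is ${<}\kappa$-directed closed, $\lambda\ge\kappa$, and $\chi=(2^{\lambda^{<\kappa}})^W\le\mu$. Then $\kappa$ is $\lambda$-supercompact in $W$.*

**Proof.** We may assume that the underlying set of $\mathbb Q$ is an ordinal. Choose a name $\dot{\mathbb Q}$ for it that is forced by every condition to be ${<}\kappa$-directed closed. Let $\theta$ be a regular cardinal of $V$ above $\chi$ and $|\mathrm{TC}(\dot{\mathbb Q})|$. It remains regular in $W$. In $V$, take a $\theta$-supercompactness embedding $j:V\to M$ with $j(\ell)(\kappa)=\langle\dot{\mathbb Q},\theta\rangle$.

The forcing $\mathbb P*\dot{\mathbb Q}$ belongs to $M$ and has a dense subset of size less than $\theta$. So $M[G]$ is closed under $\theta$-sequences in $V[G]$, and $N=M[G][H]$ is closed under $\theta$-sequences in $W$. The first of these statements holds for every generic filter on $\mathbb P$, so $M$ agrees that $\dot{\mathbb Q}$ is forced to be directed closed. Thus $\dot{\mathbb Q}_\kappa=\dot{\mathbb Q}$ in $(*)$.

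The models $M,M[G],N$ have the same $H(\theta^+)$ as $V,V[G],W$, respectively. Hence $N$ and $W$ fail at exactly the same regular cardinals in $[\kappa,\theta]$, and
$$\mu_\kappa=\min(\mu,\theta)\ge\chi .$$

In $N$, form the remainder of $j(\mathbb P*\dot{\mathbb Q})$:
$$\mathbb F=\mathbb S(\mu_\kappa)*\dot{\mathbb P}_{\rm tail}*j(\dot{\mathbb Q}) .$$
Each of the three steps is $\chi$-strategically closed, so $\mathbb F$ is $\chi$-strategically closed in $N$. It remains so in $W$, because every position in the game of length $\chi$ that occurs in $W$ belongs to $N$.

Next we find a master condition. The set $j''H$ is in $N$, since $j\restriction\theta\in M$. After forcing with the first two steps of $\mathbb F$, the embedding lifts to $j:V[G]\to M[j(G)]$. In $M[j(G)]$, the set $j''H$ is a directed subset of $j(\mathbb Q)$ of size less than $j(\kappa)$, so it has a lower bound. There is therefore a condition $m\in\mathbb F$ forcing that the generic filter for the third step contains $j''H$.

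If $K\subseteq\mathbb F$ is $W$-generic and contains $m$, then $j$ lifts in $W[K]$ to $j:W\to N[K]$. As $j''\lambda\in M$ and $\lambda<j(\kappa)$, the set
$$\{X\in P(P_\kappa\lambda)^W\mid j''\lambda\in j(X)\}$$
is a fine ultrafilter on $P(P_\kappa\lambda)^W$ that is $\kappa$-complete and normal for sequences in $W$. By the Descent Lemma, $\kappa$ is $\lambda$-supercompact in $W$. ∎

The two lemmas prove the theorem. ∎

**Corollary 3.2.** *In this model, let $W$ be a ${<}\kappa$-directed closed extension with cutoff $\mu$. Then $\kappa$ is supercompact in $W$ if and only if $\mu=\infty$. If $\mu<\infty$ and $W\models2^{<\mu}=\mu$, as happens under the GCH, then in $W$, for every $\lambda=\lambda^{<\kappa}\ge\kappa$,*
$$\kappa\text{ is }\lambda\text{-supercompact}\iff\lambda<\mu .$$

**Proof.** Only the second assertion needs comment. If $\lambda=\lambda^{<\kappa}<\mu$, then $2^{\lambda^{<\kappa}}\le2^{<\mu}=\mu$. ∎

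For example, the Cohen forcings just above $\kappa$ can be given independently chosen effects.

**Corollary 3.3.** *Suppose $\kappa$ is supercompact and $2^{\kappa^{+n}}=\kappa^{+n+1}$ for all $n<\omega$. Let $d:\omega\to\omega\cup\{\infty\}$ be any function with $d(n)\ge n$ for all $n$. There is a forcing extension, with $\kappa$ supercompact, over which $\mathrm{Add}(\kappa^{+n},1)$ preserves $\kappa^{+m}$-supercompactness exactly when $m<d(n)$. It preserves full supercompactness when $d(n)=\infty$.*

**Proof.** Code $d$ into $a$. Let $\neg\psi$ say that, for some $n$ with $d(n)<\omega$, the least cardinal having a subset outside $V[G]$ is $\kappa^{+n}$ and the largest cardinal is $\kappa^{+d(n)}$. The extension by $\mathrm{Add}(\kappa^{+n},1)$ has cutoff $\kappa^{+d(n)}$, or $\infty$ if $d(n)=\infty$. Both this forcing and $\mathbb P$ preserve the cardinals $\kappa^{+m}$ and the assumed instances of the GCH. Now apply Corollary 3.2. ∎

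The condition $d(n)\ge n$ is necessary, so every possible pattern occurs.

**Remark on Closure 3.4.** Directed closure was used only for the master condition. In part 1 of the theorem, it is enough that $\mathbb Q$ be $(\omega+1)$-strategically closed and add no bounded subsets of $\kappa$.

## §4. Exact Preservation As You Like It

When only full supercompactness is at issue, the level at which a failure is detected does not matter. This lets us admit an arbitrary class of ordinals $A$ as a parameter. As usual, we assume ZFC in the language with a predicate for $A$.

**Definition 4.1.** Let $\overline V$ be a prepared model, with $G\subseteq\overline V_\kappa$ its preparatory generic. A property $\Phi$ of extensions $W\supseteq\overline V$ is *locally refutable in $A$* if there is a formula $\sigma$ such that $W$ has $\Phi$ exactly when, for every $\eta>\kappa$,
$$\langle W_\eta,\ \in,\ \overline V\cap W_\eta,\ A\cap\eta\rangle\models\sigma(\kappa,G).$$

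For instance, "no cardinal of $\overline V$ in $A$ is collapsed" and "the GCH holds at every cardinal in $A$" are locally refutable. When $A$ is a set, "some cardinal of $\overline V$ in $A$ is collapsed" is locally refutable in $A$ together with a bound for $A$.

We handle $A$ by coding it into the continuum function. The method is McAloon's [McA71], and it serves the same purpose in [Ham98, §5]. Write $\langle\lambda_\alpha\mid\alpha\in\mathrm{Ord}\rangle$ for the increasing enumeration of the strong limit cardinals above $\kappa$, and put $c_\alpha=\lambda_{\alpha+1}^+$.

**Coding Lemma 4.2.** *If $\kappa$ is supercompact and $A$ is a class of ordinals, there is a class forcing extension $V'$ in which $\kappa$ is supercompact and $A=\{\alpha\mid2^{c_\alpha}=c_\alpha^+\}$.*

**Proof.** First make $\kappa$ indestructible by Laver's preparation. Then force with the set-support product of posets $\mathbb R_\alpha$, where $\mathbb R_\alpha$ is $\mathrm{Add}(c_\alpha^+,1)$ if $\alpha\in A$ and $\mathrm{Add}(c_\alpha,(2^{c_\alpha})^{++})$ otherwise.

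For each $\alpha$, the product below $\alpha$ has size less than $\lambda_{\alpha+1}$, and the remaining product is ${\le}\lambda_{\alpha+1}$-closed. By Easton's argument, ZFC is preserved, as are the $\lambda_\alpha$ and the $c_\alpha$. No new strong limits can appear. The factor $\mathbb R_\alpha$ forces $2^{c_\alpha}=c_\alpha^+$ exactly when $\alpha\in A$. The earlier factors are too small to change this, and the later ones are too closed.

Each initial part of the product is ${<}\kappa$-directed closed, so it preserves supercompactness. Since the tails are increasingly distributive over these initial parts, so does the whole product. ∎

**The Exact 'As You Like It' Theorem 4.3.** *Suppose $\kappa$ is supercompact, $A$ is a class of ordinals, and $\Phi$ is locally refutable in $A$. There is a forcing extension $\overline V$ in which $\kappa$ is supercompact and such that, for every ${<}\kappa$-directed closed set forcing extension $W\ne\overline V$,*
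$$\kappa\text{ is supercompact in }W\iff W\text{ has }\Phi .$$
*If the definition of $\Phi$ does not mention $A$, the preparation has size $\kappa$.*

**Proof.** Let $\sigma$ define $\Phi$, and let $V'$ be as in the Coding Lemma. We apply Theorem 3.1 over $V'$ and put $\overline V=V'[G]$. The test $\psi$ makes the following assertion.

> Suppose that $\kappa<\eta<\zeta$, that $\zeta$ is a limit ordinal, that the rank-initial segment $W_\zeta$ exists as a set, and that $V'\cap W_\zeta$ has strong limit cardinals above $\kappa$ in order type at least $\eta+2$. Let $B\subseteq\eta$ be the set coded by the continuum function of $V'\cap W_\zeta$. Then $\langle W_\eta,\in,V'[G]\cap W_\eta,B\rangle\models\sigma(\kappa,G)$.

The structure $\mathcal H_\mu$ is correct about those rank-initial segments that it contains, so $B$ is always $A\cap\eta$. Every $\eta>\kappa$ is examined at all sufficiently large $\mu$.

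If $W$ has $\Phi$, then $\psi$ holds at every level and the cutoff is $\infty$. If it does not, then $\psi$ is false at all sufficiently large $\mu$. Since $W\ne\overline V$, all sufficiently large $\mu$ also have new subsets, so the cutoff is an ordinal. Corollary 3.2 now gives the equivalence.

If $A$ is not mentioned, take $V'=V$ and omit the decoding from $\psi$. ∎

**Corollary 4.4.** *Suppose $\kappa$ is supercompact, $p$ is any set, and $\varphi$ is a $\Pi_2$ formula. There is a forcing extension in which $\kappa$ is supercompact and over which a nontrivial ${<}\kappa$-directed closed extension keeps $\kappa$ supercompact if and only if it satisfies $\varphi(\kappa,p)$.*

**Proof.** If $\zeta=\beth_\zeta$, then $W_\zeta\prec_{\Sigma_1}W$. So $\varphi(\kappa,p)$ holds in $W$ exactly when it holds in every such $W_\zeta$ containing $\kappa$ and $p$. This is locally refutable in a set of ordinals that codes $p$ and has a marked last element. ∎

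We now return to the setting of [Ham98], where the formula speaks about posets in the prepared model. A formula $\varphi(\mathbb Q)$ *respects the equivalence of forcing* if, in each model under consideration, it depends only on the Boolean completion of $\mathbb Q$, and it holds of $\mathbb Q$ exactly when it holds of $\mathbb Q\restriction b$ for densely many $b$, equivalently for all $b$.

**Corollary 4.5.** *Suppose $\kappa$ is supercompact, $\theta>\kappa$, and $A$ is a class of ordinals. Suppose $\varphi(\mathbb Q)$ respects the equivalence of forcing and, for posets of rank less than $\theta$, has the form*
$$\forall\eta\ge\theta\quad\langle V_\eta,\in,A\cap\eta\rangle\models\sigma(\mathbb Q,\kappa,G).$$
*Then there is a forcing extension $\overline V$, with $\kappa$ supercompact, in which the following hold for every ${<}\kappa$-directed closed $\mathbb Q\in\overline V_\theta$ that necessarily adds a set.*

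1. *If $\varphi(\mathbb Q)$ holds, then $\mathbb Q$ preserves the supercompactness of $\kappa$.*
2. *If $\varphi(\mathbb Q)$ fails, then some condition of $\mathbb Q$ forces that $\kappa$ is not supercompact.*

A local formula has the displayed form, since it is decided in each $H(\lambda^+)$ containing $\mathbb Q$. So does every $\Pi_2$ formula, by the preceding proof.

**Proof.** Let $\Phi$ say that $W=\overline V[H']$ for some $\overline V$-generic filter $H'$ on some $\mathbb Q'\in\overline V_\theta$ satisfying $\varphi$ in $\overline V$.

We check that $\Phi$ is locally refutable in the class $\{2\cdot\alpha+1\mid\alpha\in A\}\cup\{2\cdot\theta\}$, which codes $A$ and $\theta$. At each limit $\eta>\theta$, require that there be a poset $\mathbb Q'\in\overline V_\theta$ and a $\overline V$-generic $H'\subseteq\mathbb Q'$ such that:

- $\langle\overline V_\zeta,\in,A\cap\zeta\rangle\models\sigma(\mathbb Q',\kappa,G)$ whenever $\theta\le\zeta<\eta$; and
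- every bounded subset of $\eta$ is the value under $H'$ of a name in $\overline V_\eta$.

If $\Phi$ holds, these requirements are met. Conversely, there is only a set of pairs $(\mathbb Q',H')$ in $W$. So if all the requirements are met, one pair works for unboundedly many $\eta$, and that pair witnesses $\Phi$.

Take $\overline V$ from Theorem 4.3. Statement 1 is immediate. For 2, suppose that $\mathbb Q$ forces $\kappa$ to be supercompact, and fix $b_0\in\mathbb Q$. If $H\ni b_0$ is generic, then $\overline V[H]$ has $\Phi$, so $\overline V[H]=\overline V[H']$ with $\mathbb Q'$ and $H'$ as above. Both filters are generic over $\overline V$. Hence for some $b\le b_0$ in $H$, the poset $\mathbb Q\restriction b$ has the same Boolean completion as an open subset of $\mathbb Q'$. That open subset satisfies $\varphi$, and therefore so does $\mathbb Q\restriction b$. Such $b$ are dense, so $\varphi(\mathbb Q)$ holds. ∎

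## §5. Epilogue: What You May Not Like

The 'As You Like It' Theorem, as stated in [Ham98, §7], asserts the conclusion of Corollary 4.5 for every local formula that respects the equivalence of forcing, with no bound on the posets. That statement is false, even if trivial forcing is set aside.

Recall that a set of ordinals is *fresh* if it is new but all its proper initial segments are in the ground model. Consider the formula "$\mathbb Q$ adds a fresh subset to a regular cardinal above $\kappa$." It is local and respects the equivalence of forcing. Indeed, it is an instance of an example given in [Ham98, §7].

**Theorem 5.1.** *There is no model with $\kappa$ supercompact in which statements 1 and 2 of Corollary 4.5 hold, for this formula, of all nontrivial ${<}\kappa$-directed closed posets.*

**Proof.** Suppose $\overline V$ is such a model, and let $c\subseteq\kappa$ be generic for $\mathrm{Add}(\kappa,1)$. This poset has size $\kappa$, so it adds no fresh subset to a regular cardinal above $\kappa$: a single condition would decide unboundedly many initial segments. By statement 2 and homogeneity, there is $\lambda$ such that $\kappa$ is not $\lambda$-supercompact in $\overline V[c]$.

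Let $\chi=(2^{\lambda^{<\kappa}})^{\overline V[c]}$, and let $\mu>\chi$ be regular. The product $\mathrm{Add}(\kappa,1)\times\mathrm{Add}(\mu,1)$, formed in $\overline V$, is ${<}\kappa$-directed closed and adds a fresh subset of $\mu$. By statement 1, $\kappa$ is supercompact in the resulting extension $\overline V[c][e]$. But by Easton's lemma, $e$ adds no $\chi$-sequences over $\overline V[c]$. So any normal fine measure on $P_\kappa\lambda$ in $\overline V[c][e]$ already belongs to $\overline V[c]$, a contradiction. ∎

The difficulty in the original proof is in its destruction half. There the stage $\kappa$ generic $g$ is shown to satisfy $V[G][g]=V[G][H]$, and the two posets are then taken to be equivalent below conditions. But $g$ is only known to be generic over $M[G]$, for a poset that may be far larger than the closure of $M$. Lemma 3.1.A avoids this step by comparing initial segments of the two extensions rather than the posets that produced them.

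Our hypotheses cannot be relaxed in the natural ways.

**Theorem 5.2.**

1. *Over any model, the property "$\kappa$ is supercompact in $W$" is locally refutable. So Theorem 4.3 realizes every kind of class that can occur.*
2. *Corollary 4.4 is false for $\Sigma_2$ formulas.*
3. *Theorem 3.1 is false if $H(\mu^+)$ is replaced by $H(\mu^{++})$ in the definition of a test.*

**Proof.** For 1, require at each limit $\eta$ that $P_\kappa\lambda$ carry a normal fine measure for every $\lambda\in[\kappa,\eta)$.

For 2, take the $\Sigma_2$ formula "$\kappa$ is not supercompact," and consider any nontrivial directed closed extension.

For 3, start with $2^\kappa=\kappa^+$, and let $W$ be the extension of $V[G]$ by $\mathrm{Add}(\kappa,1)$. Then $2^\kappa=\kappa^+$ in $W$, so $H(\kappa^{++})^W$ decides whether $\kappa$ is measurable. Use the test "$\mu>\kappa$, or $\kappa$ is not measurable." If $\kappa$ is measurable in $W$, then the cutoff is $\kappa$, so $\kappa$ is not measurable. If it is not measurable, then the cutoff is $\infty$, so $\kappa$ is supercompact. ∎

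Two matters remain open. Without the GCH, Theorem 3.1 leaves an interval of degrees undecided. And our destruction argument needs the closure of a supercompactness embedding, so it does not reach strong compactness.

**Question 5.3.** Can the hypothesis $2^{\lambda^{<\kappa}}\le\mu$ in Theorem 3.1 be weakened to $\lambda^{<\kappa}<\mu$?

**Question 5.4.** Can one arrange that failure at $\mu$ destroys even the $\mu$-strong compactness of $\kappa$?
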